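\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmEP}{Theorem \ref{thm.EP}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{\mathord{\restriction}}
\newcommand{\forces}{\Vdash}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Left}{\mathrm{Left}}
\newcommand{\Right}{\mathrm{Right}}

\begin{document}

\title{A barren extension without Ramsey uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In their work on barren extensions, Henle, Mathias, and Woodin used two axioms besides the partition relation $\om\to(\om)^\om$. One is a uniformization principle LU, now also called Ramsey uniformization. The other is a principle EP about well-ordered intersections. Both hold in the Solovay model and in the standard models of determinacy, which raises the question of whether they follow from the partition relation. We prove that LU does not. The Solovay model has a barren extension in which DC, $\om\to(\om)^\om$, and the open graph dichotomy hold, while some relation with full domain cannot be uniformized on any cube. In the other direction, we prove in ZF that $\om\to(\om)^\om$ implies EP unless there is a measurable cardinal below $\Theta$.
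\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

The partition relation $\om\to(\om)^\om$, or the \emph{Ramsey property}, states that every $2$-coloring of $[\om]^\om$ is constant on some \emph{cube} $[x]^\om$, where $x\sse\om$ is infinite. It contradicts the Axiom of Choice, but Mathias \cite{Mathias} showed that it holds in the Solovay model. A generic extension with no new sets of ordinals is called \emph{barren}, after the following result.

\begin{theorem}[Henle, Mathias, and Woodin, \cite{HMW}]
Over a model of $\mathrm{ZF}+\om\to(\om)^\om$, the extension by $([\om]^\om,\sse^*)$ is barren.
\end{theorem}

To show that this extension also preserves strong partition cardinals, Henle, Mathias, and Woodin needed two more axioms. We state them in the form used by Dobrinen and Hathaway \cite{DH}. A set $D\sse[\om]^\om$ is \emph{dense open} if it is closed downward under $\sse^*$ and every infinite subset of $\om$ has a subset in $D$.

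\begin{itemize}
\item[LU:] If $R\sse[\om]^\om\times2^\om$ has domain $[\om]^\om$, then for every $x\in[\om]^\om$ there are $x'\in[x]^\om$ and $f:[x']^\om\to2^\om$ such that $(y,f(y))\in R$ for all $y\in[x']^\om$.
\item[EP:] The intersection of a well-ordered sequence of dense open subsets of $[\om]^\om$ is dense open.
\end{itemize}

Both axioms follow from $\mathrm{AD}+V=L(\mathbb R)$, by \cite{HMW}. Dobrinen and Hathaway extended them to topological Ramsey spaces and proved them from $\mathrm{AD}_{\mathbb R}$ and from $\mathrm{AD}^++V=L(\mathcal P(\mathbb R))$. Their proof derives EP from the Ramsey property and a continuous version of LU.

Under the name R-Unif, the axiom LU reappeared in work of Schrittesser and T\"ornquist \cite{ST1,ST2}. They noted that it holds in the Solovay model, and they proved that, together with DC and the Ramsey property, it rules out infinite mad families. He, Luo, and Zhang \cite{HLZ} recently removed LU from that theorem by a direct argument. This leaves the question of whether the hypothesis was redundant all along: does $\om\to(\om)^\om$ imply LU? As far as we know, neither a proof nor a separating model has been given.

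We show that the answer is no, even in the presence of a strong form of the perfect set property. The \emph{open graph dichotomy}, OGD, states that for every $X\sse2^\om$ and every graph on $X$ which is open in $X\times X$, either $X$ is a countable union of independent sets or $X$ contains a Cantor set which is a clique. Feng \cite{Feng} proved it in the Solovay model. Applied to complete graphs, it gives the perfect set property.

\begin{theorem}\label{thm.main}
Let $W$ be the $L(\mathbb R)$ of the L\'evy collapse of an inaccessible cardinal. There is a $\sigma$-closed poset $\bP\in W$ such that every $\bP$-generic extension of $W$ is barren and satisfies the following:
\begin{enumerate}
\item $\mathrm{ZF}+\mathrm{DC}+\om\to(\om)^\om$;
\item $\mathrm{OGD}$;
\item there is a relation $R\sse[\om]^\om\times2^\om$ with domain $[\om]^\om$ which cannot be uniformized on any cube. In particular, $\mathrm{LU}$ fails.
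\end{enumerate}
\end{theorem}

The situation for EP is different. The next theorem uses neither uniformization nor any form of choice. An ordinal $\delta>\om$ is \emph{measurable} if it carries a nonprincipal $\delta$-complete ultrafilter, and $\Theta$ is the least nonzero ordinal which is not a surjective image of the reals.

\begin{theorem}\label{thm.EP}
Assume $\mathrm{ZF}+\om\to(\om)^\om$. If $\mathrm{EP}$ fails, then the least length of a counterexample is a measurable cardinal below $\Theta$.
\end{theorem}

\begin{cor}\label{cor.con}
The theory $\mathrm{ZF}+\mathrm{DC}+\om\to(\om)^\om+\mathrm{OGD}+\mathrm{EP}+\neg\mathrm{LU}$ is equiconsistent with $\mathrm{ZFC}$ plus the existence of an inaccessible cardinal.
\end{cor}

The proofs build on two ideas from Section 3 of \cite{DH}. The first, going back to Mathias, is to homogenize a set on a cube all of whose members are generic over an inner model. The forcings in \cite{HMW,DH} add ultrafilters on countable sets, so they destroy the Ramsey property. We design a barren extension in which the argument with generic cubes can still be carried out. A condition fixes the generic relation on countably many compact sets of polynomial growth. Once it does so for all such sets in a model $M$, it decides every statement with parameters in $M$. By the Laver property, the same condition decides every statement with parameters in $M[y]$, for every Mathias real $y$ over $M$. This one fact yields both the Ramsey property and the failure of LU.

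The second idea is the Left-Right argument, which \cite{DH} abstracts from \cite{HMW}: compare the values of an invariant ordinal function on the two interleaved halves of a set. We use it to produce the measure in Theorem \ref{thm.EP}.

Two further methods are borrowed. Deciding statements by amalgamating mutually generic conditions is the method of balanced forcing of Larson and Zapletal \cite{LZ}, and our poset is a relative of their forcings for adding Lusin-type sets. Perfect set theorems in $\sigma$-closed extensions of the Solovay model were proved by Di Prisco and Todorcevic \cite{DT} for $([\om]^\om,\sse^*)$, and for further posets in \cite{LZ}. We prove what we need of both methods.

Section \ref{sec.back} contains background. Theorem \ref{thm.main} is proved in Sections \ref{sec.barren}--\ref{sec.OGD}. Theorem \ref{thm.EP} and the corollary are proved in Section \ref{sec.EP}.

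\section{Background: The Solovay model, Mathias reals, and thin sets}\label{sec.back}

\subsection{The Solovay model and Mathias reals}

Let $\kappa$ be inaccessible in a model $V$ of ZFC, let $G$ be $\Coll(\om,{<}\kappa)$-generic over $V$, and let $W=L(\mathbb R)^{V[G]}$. Through Section \ref{sec.OGD}, we argue in $V[G]$.

A \emph{small model} is a model $V[H]$, where $H\in V[G]$ is generic over $V$ for a poset of size less than $\kappa$. A set is \emph{definable over} a small model $M$ if it is definable in $V[G]$ from parameters in $M$. Each element of $W$ is definable from ordinals and a real. Hence any finitely many elements of $W$ are definable over a single small model.

\begin{fact}[Solovay, \cite{Solovay}; see Chapter 26 of \cite{Jech}]\label{fact.S}
Let $M$ be a small model.
\begin{enumerate}
\item Every real lies in $M[H]$ for some $H\in V[G]$ which is generic over $M$ for a poset of size less than $\kappa$ in $M$. Every such $M[H]$ is a small model.
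\item If $\bQ\in M$ has size less than $\kappa$ in $M$, then $\mathcal P(\bQ)\cap M$ is countable. So $M$ has countably many reals, and each condition in $\bQ$ belongs to a filter generic over $M$.
\item $V[G]$ is a $\Coll(\om,{<}\kappa)$-generic extension of $M$. For $a\in M$ and a formula $\varphi$, we have $V[G]\models\varphi(a)$ if and only if, in $M$, the poset $\Coll(\om,{<}\kappa)$ forces $\varphi(\check a)$.
\end{enumerate}
\end{fact}

By (3), a real which is definable over $M$ belongs to $M$. We will also use the following consequence of (3) and the forcing theorem. Suppose that $H$ is as in (1), $a\in M$, and $V[G]\models\varphi(\dot c^H,a)$. Then there is $h\in H$ such that $V[G]\models\varphi(\dot c^{H'},a)$ for every filter $H'\ni h$ in $V[G]$ which is generic over $M$ for the same poset. We say that $h$ \emph{secures} $\varphi(\dot c,a)$.

\begin{fact}[Mathias, \cite{Mathias}; for (3), see Section 7.4 of \cite{BJ}]\label{fact.M}
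The model $W$ satisfies $\mathrm{ZF}+\mathrm{DC}+\om\to(\om)^\om$. If $M$ is a small model and $y$ is a Mathias real over $M$, then:
\begin{enumerate}
\item every infinite subset of $y$ is a Mathias real over $M$;
\item the increasing enumeration of $y$ eventually dominates every function in $\om^\om\cap M$;
\item (Laver property) if $\langle F_n:n<\om\rangle\in M$ is a sequence of finite sets and $f\in M[y]\cap\prod_nF_n$, then there is $S\in M$ with $f(n)\in S(n)\sse F_n$ and $|S(n)|\le2^n$ for all $n$.
\end{enumerate}
\end{fact}

By Fact \ref{fact.S}(2), every infinite $x\sse\om$ in $M$ has a subset which is a Mathias real over $M$.

\subsection{Thin sets}

Identify $[\om]^\om$ with a subspace of $2^\om$, and put
\[
Z=2^\om\times2^\om,\qquad Y=[\om]^\om\times2^\om\sse Z.
\]
For $w=(y,z)\in Z$, let $w\re n=(y\re n,z\re n)$. For compact $K\sse Z$, let $K\re n=\{w\re n:w\in K\}$. We say that $K$ is \emph{coded in} $M$ if its tree $\bigcup_nK\re n$ belongs to $M$. A name for a compact set means a name for its tree.

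\begin{definition}
A compact set $K\sse Z$ is \emph{$k$-thin} if $|K\re n|\le(n+2)^k$ for all $n$. It is \emph{thin} if it is $k$-thin for some $k<\om$. For a small model $M$, let $N_M$ be the union of all thin sets coded in $M$.
\end{definition}

Thus $K$ is thin exactly when $|K\re n|$ is bounded by a polynomial for all large $n$. Singletons are thin, and each vertical section of a thin set is Lebesgue null. The set $N_M$ is a countable union of thin sets. It is definable over $M$, from the set of trees in $M$.

\begin{lemma}\label{lem.laver}
If $y$ is a Mathias real over a small model $M$, then $N_{M[y]}=N_M$.
\end{lemma}

\begin{proof}
Let $K$ be a $k$-thin set coded in $M[y]$. Let $F_n$ be the finite collection of all subsets of $Z\re2^n$ of size at most $(2^n+2)^k$. Apply the Laver property to the function $n\mapsto K\re2^n$ to obtain $S\in M$, and put
\[
L=\Big\{w\in Z:(\forall n)\ w\re2^n\in\bigcup S(n)\Big\}.
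\]
Then $L$ is compact, is coded in $M$, and contains $K$. Given $m\ge1$, let $n$ be least with $m\le2^n$. Then $2^n<2m$, so
\[
|L\re m|\le2^n(2^n+2)^k\le2m(2m+2)^k.
\]
Hence $L$ is thin and $K\sse N_M$. The other inclusion is trivial.
\end{proof}

\begin{lemma}\label{lem.sep}
Let $M$ be a small model and let $H_0\times H_1\in V[G]$ be generic over $M$ for $\bQ_0\times\bQ_1$. Suppose that $K$ is a compact set coded in $M[H_0]$ with $K\cap N_M=\emptyset$, and that $L$ is a thin set coded in $M[H_1]$. Then $K\cap L=\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $K\cap L\ne\emptyset$. Fix a $\bQ_0$-name $\dot K$ for $K$, a $\bQ_1$-name $\dot L$ for $L$, an integer $k$, and $(h_0,h_1)\in H_0\times H_1$ forcing that $\dot L$ is $k$-thin and that $\dot K\re n$ meets $\dot L\re n$ for every $n$. In $M$, choose $h_1\ge e_0\ge e_1\ge\cdots$ in $\bQ_1$ so that $e_n$ forces $\dot L\re n$ to equal some set $L_n$. Each $L_n$ is the set of restrictions of the members of $L_{n+1}$. So there is a $k$-thin set $L'$ coded in $M$ with $L'\re n=L_n$ for all $n$.

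The condition $(h_0,e_n)$ forces that $\dot K\re n$ meets $L_n$. This statement concerns only the $\bQ_0$-extension, so $h_0$ forces it. Therefore $K\re n$ meets $L'\re n$ for every $n$, and $K\cap L'\ne\emptyset$ by compactness. This is impossible, since $L'\sse N_M$.
\end{proof}

\section{A barren extension adding a generic relation}\label{sec.barren}

\begin{definition}\label{def.P}
A condition in $\bP$ is a pair $p=(A_p,N_p)$, where $N_p$ is a countable union of thin sets and $A_p$ is a $\sigma$-compact subset of $N_p\cap Y$. We let $q\le p$ if
\[
N_q\supseteq N_p,\qquad A_q\cap N_p=A_p,\qquad\text{and}\qquad A_q\setminus N_p\text{ is $\sigma$-compact.}
\]
If $\cF\sse\bP$ is generic over $W$, put $R=\bigcup_{p\in\cF}A_p$. Let $\dot R$ be the canonical name for $R$.
\end{definition}

The empty set counts as $\sigma$-compact. A \emph{code} for $p$ is a real listing the trees of countably many thin sets with union $N_p$ and of countably many compact sets with union $A_p$. Since $W$ contains all reals, $\bP\in W$. The symbol $\forces$ will refer to forcing with $\bP$ over $W$.

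\begin{lemma}\label{lem.basic}
$\bP$ is a $\sigma$-closed partial order. Each $p\in\bP$ forces that $\dot R\cap N_p=A_p$ and that the domain of $\dot R$ is $[\om]^\om$.
\end{lemma}

\begin{proof}
If $r\le q\le p$, then $A_r\cap N_p=A_q\cap N_p=A_p$ and
\[
A_r\setminus N_p=(A_r\setminus N_q)\cup(A_q\setminus N_p),
\]
so $r\le p$. If $p_0\ge p_1\ge\cdots$, let $A=\bigcup_nA_{p_n}$ and $N=\bigcup_nN_{p_n}$. Then $(A,N)$ is a condition, $A\cap N_{p_n}=A_{p_n}$, and $A\setminus N_{p_n}=\bigcup_{m>n}(A_{p_m}\setminus N_{p_n})$. So $(A,N)$ is a lower bound.

If $p$ and $q$ have a common extension $r$, then $A_q\cap N_p\sse A_r\cap N_p=A_p$. Hence $p\forces\dot R\cap N_p=A_p$.

Finally, fix $p\in\bP$ and $y\in[\om]^\om$. The section of $N_p$ at $y$ is null, so there is $z$ with $(y,z)\notin N_p$. Adding the point $(y,z)$ to both $A_p$ and $N_p$ gives an extension of $p$ which puts $y$ in the domain of $\dot R$. Since $W$ satisfies DC and $\bP$ is $\sigma$-closed, no reals are added, and the last claim follows.
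\end{proof}

As for any $\sigma$-closed forcing over a model of DC, the extension $W[\cF]$ satisfies DC (see \cite{Karagila}).

\begin{definition}
Suppose that $p\in\bP$ has a code in a small model $M$. Put
\[
p_M=(A_p,N_M).
\]
A \emph{description} of a condition $q\le p_M$ is a sequence $\langle K_i,L_i:i<\om\rangle$ of compact sets $K_i$ and thin sets $L_i$, given by their trees, such that
\[
A_q\setminus N_M=\bigcup_iK_i\qquad\text{and}\qquad N_q=\bigcup_iL_i.
\]
\end{definition}

Since $N_p\sse N_M$, the pair $p_M$ is a condition extending $p$. It is definable over $M$. Every $q\le p_M$ has a description, and this description determines $q$, because $A_q=A_p\cup\bigcup_iK_i$.

\begin{lemma}\label{lem.decide}
Suppose that $p$ has a code in a small model $M$. Then $p_M$ decides every sentence $\psi$ of the forcing language whose names are definable over $M$.
\end{lemma}

\begin{proof}
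Otherwise, $p_M$ has an extension forcing $\psi$ and an extension forcing $\neg\psi$. By Fact \ref{fact.S}, there are posets $\bQ_0,\bQ_1\in M$ of size less than $\kappa$, names $\dot c_0,\dot c_1$, and conditions $h_j\in\bQ_j$ with the following properties: $h_0$ secures that $\dot c_0$ describes an extension of $p_M$ forcing $\psi$, and $h_1$ secures that $\dot c_1$ describes an extension of $p_M$ forcing $\neg\psi$.

Choose $H_0\times H_1$ generic over $M$ for $\bQ_0\times\bQ_1$ and containing $(h_0,h_1)$. Let $q_j\le p_M$ be the condition described by $\dot c_j^{H_j}$. Lemma \ref{lem.sep}, applied to the sets in the two descriptions, gives
\[
(A_{q_0}\setminus N_M)\cap N_{q_1}=\emptyset=(A_{q_1}\setminus N_M)\cap N_{q_0}.
\]
Let $q=(A_{q_0}\cup A_{q_1},N_{q_0}\cup N_{q_1})$. Since $A_{q_1}=A_p\cup(A_{q_1}\setminus N_M)$ and $A_p\sse A_{q_0}$, we have
\[
A_q\cap N_{q_0}=A_{q_0}\qquad\text{and}\qquad A_q\setminus N_{q_0}=A_{q_1}\setminus N_M.
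\]
The last set is $\sigma$-compact, so $q\le q_0$. Symmetrically, $q\le q_1$. Then $q$ forces both $\psi$ and $\neg\psi$, a contradiction.
\end{proof}

\begin{theorem}\label{thm.barren}
Every set of ordinals in $W[\cF]$ belongs to $W$.
\end{theorem}

\begin{proof}
Suppose that $p\forces\dot X\sse\check\lambda$, where $\lambda$ is an ordinal. Choose a small model $M$ which contains a code for $p$ and over which $\dot X$ is definable. By Lemma \ref{lem.decide}, $p_M$ decides $\check\alpha\in\dot X$ for each $\alpha<\lambda$. So $p_M$ forces $\dot X$ to equal the set $\{\alpha<\lambda:p_M\forces\check\alpha\in\dot X\}$, which lies in $W$.
\end{proof}

\section{Preservation of the Ramsey property and failure of uniformization}\label{sec.ramsey}

The next lemma shows that a single condition decides statements about all Mathias reals over $M$ at once.

\begin{lemma}\label{lem.key}
Suppose that $p$ has a code in a small model $M$, and let $y$ be a Mathias real over $M$. Then $p_M$ decides every sentence of the forcing language whose names are definable over $M[y]$.
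\end{lemma}

\begin{proof}
The model $M[y]$ is small, and $p_{M[y]}=p_M$ by Lemma \ref{lem.laver}. Apply Lemma \ref{lem.decide} to $M[y]$.
\end{proof}

\begin{theorem}\label{thm.ramsey}
$W[\cF]$ satisfies $\om\to(\om)^\om$.
\end{theorem}

\begin{proof}
Suppose that $p\forces\dot X\sse[\om]^\om$. Choose a small model $M$ which contains a code for $p$ and over which $\dot X$ is definable. The set
\[
X_0=\{y\in[\om]^\om:p_M\forces\check y\in\dot X\}
\]
belongs to $W$. Let $x$ be a Mathias real over $M$. By the Ramsey property in $W$, there is $x'\in[x]^\om$ such that $[x']^\om$ is contained in $X_0$ or disjoint from $X_0$.

Each $y\in[x']^\om$ is a Mathias real over $M$, so $p_M$ decides $\check y\in\dot X$ by Lemma \ref{lem.key}. In particular, if $y\in[x']^\om\setminus X_0$, then $p_M\forces\check y\notin\dot X$. Since no reals are added, $p_M$ forces that $[x']^\om$ is contained in $\dot X$ or disjoint from $\dot X$.
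\end{proof}

\begin{theorem}\label{thm.nounif}
In $W[\cF]$, the relation $R$ cannot be uniformized on any cube.
\end{theorem}

\begin{proof}
Suppose that $x\in[\om]^\om$ and that $p$ forces that $\dot f:[x]^\om\to2^\om$ uniformizes $\dot R$. Choose a small model $M$ which contains $x$ and a code for $p$, and over which $\dot f$ is definable. Let $y\sse x$ be a Mathias real over $M$.

By Lemma \ref{lem.key}, $p_M$ decides every digit of $\dot f(\check y)$. Let $z\in2^\om$ be the real with $p_M\forces\dot f(\check y)=\check z$. This real is definable over $M[y]$, so $z\in M[y]$. Thus $\{(y,z)\}$ is a thin set coded in $M[y]$, and Lemma \ref{lem.laver} gives $(y,z)\in N_M$. Now $p_M$ forces both $(y,z)\in\dot R$ and $\dot R\cap N_M=A_p$. Therefore $(y,z)\in A_p$.

It follows that $(y,z)$ lies in a compact set $K\sse Y$ coded in $M$. The first coordinate of each point of $K$ is an infinite set. So by compactness, for each $n$ there is a least $g(n)$ such that all these first coordinates have more than $n$ elements below $g(n)$. The function $g$ is computed from the tree of $K$, so $g\in M$. It bounds the increasing enumeration of $y$, contradicting Fact \ref{fact.M}(2).
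\end{proof}

\section{Preservation of the open graph dichotomy}\label{sec.OGD}

Lemma \ref{lem.decide} amalgamated two mutually generic conditions. We now amalgamate a Cantor set of them. This is the reason for allowing $A_p$ to be $\sigma$-compact in Definition \ref{def.P}. For $t\in2^{<\om}$, let $[t]=\{z\in2^\om:t\sse z\}$.

\begin{theorem}\label{thm.OGD}
$W[\cF]$ satisfies $\mathrm{OGD}$.
\end{theorem}

\begin{proof}
Every open graph on a subset of $2^\om$ is the restriction of an open graph $\Gamma$ on $2^\om$. Such a $\Gamma$ is coded by a real, so it belongs to $W$. Fix $\Gamma$, and suppose that $p\forces\dot X\sse2^\om$. Choose a small model $M$ which contains codes for $p$ and $\Gamma$, and over which $\dot X$ is definable. Let $B$ be the union of the countably many closed $\Gamma$-independent sets coded in $M$. If $p_M\forces\dot X\sse\check B$, then $p_M$ forces the first alternative of OGD.

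Otherwise, there are $q\le p_M$ and $z\in2^\om\setminus B$ with $q\forces\check z\in\dot X$. By Fact \ref{fact.S}, fix a poset $\bQ\in M$ of size less than $\kappa$, $\bQ$-names $\dot z$ and $\langle\dot K_i,\dot L_i:i<\om\rangle$ in $M$, and $h\in\bQ$ which secures the following statement:
\begin{quote}
$\dot z\in2^\om\setminus B$, and $\langle\dot K_i,\dot L_i:i<\om\rangle$ describes an extension of $p_M$ which forces $\dot z$ into $\dot X$.
\end{quote}

\medskip
\noindent\emph{Claim.} For each $e\le h$ there are $e_0,e_1\le e$ and $t_0,t_1\in2^{<\om}$ such that $e_j$ forces $t_j\sse\dot z$ in $\bQ$, and $[t_0]\times[t_1]\sse\Gamma$.
\medskip

Let $T\in M$ be the tree of all $t$ such that some extension of $e$ forces $t\sse\dot z$. If the claim fails for $e$, then the set of branches of $T$ is independent, because $\Gamma$ is open. So every branch of $T$ lies in $B$. But $\dot z^H$ is a branch of $T$ whenever $H\ni e$ is generic over $M$. This contradicts the choice of $h$ and proves the claim.

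Enumerate the dense open subsets of $\bQ\times\bQ$ in $M$ as $\langle E_n:n<\om\rangle$. Choose conditions $h_\sigma\le h$ for $\sigma\in2^{<\om}$, decreasing as $\sigma$ grows, so that the following hold for all $\sigma\in2^n$:
\begin{enumerate}
\item[(a)] $h_{\sigma^\frown0}$ and $h_{\sigma^\frown1}$ force $\dot z$ into basic open sets $[t_0]$ and $[t_1]$ with $[t_0]\times[t_1]\sse\Gamma$;
\item[(b)] $h_\sigma$ decides $\dot z\re n$, and for each $i\le n$ it decides $\dot K_i\re2^n$, $\dot L_i\re2^n$, and an integer $k$ such that $\dot L_i$ is $k$-thin;
\item[(c)] $(h_\sigma,h_\tau)\in E_0\cap\dots\cap E_n$ for all $\tau\in2^n$ different from $\sigma$.
\end{enumerate}
At each level, first split by the claim. Then make finitely many further extensions to obtain (b) and (c).

For $b\in2^\om$, let $H_b$ be the filter generated by $\{h_{b\re n}:n<\om\}$. By (c), $H_b\times H_{b'}$ is generic over $M$ whenever $b\ne b'$. Let $z^b$, $K_i^b$, and $L_i^b$ be the values of the names under $H_b$, and let $q^b\le p_M$ be the condition they describe. Thus $q^b\forces\check z^b\in\dot X$. By (a) and (b), the map $b\mapsto z^b$ is continuous and injective, and its range $P$ is a $\Gamma$-clique. It remains to find one condition below all the $q^b$. Put
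\[
A^*=\bigcup_bA_{q^b}=A_p\cup\bigcup_i\bigcup_bK^b_i,\qquad N^*=\bigcup_bN_{q^b}=\bigcup_i\bigcup_bL^b_i.
\]

By (b), the set $\{(b,w):w\in K_i^b\}$ is closed in $2^\om\times Z$ for each $i$. So $\bigcup_{b\in C}K_i^b$ is compact for every clopen $C\sse2^\om$. In the same way, $L_i^*=\bigcup_bL_i^b$ is compact.

We check that $L_i^*$ is thin. The conditions $h_\sigma$ with $\sigma\in2^i$ provide a single $k$ such that every $L_i^b$ is $k$-thin. Given $m\ge2^i$, let $n$ be least with $m\le2^n$. Then $n\ge i$, so $L_i^b\re m$ depends only on $b\re n$. Hence
\[
|L_i^*\re m|\le2^n(m+2)^k\le2m(m+2)^k.
\]
Since $A_{q^b}\sse N_{q^b}\cap Y$ for each $b$, it follows that $q^*=(A^*,N^*)$ is a condition.

Fix $b$. By Lemma \ref{lem.sep}, $K_i^{b'}\cap N_{q^b}=\emptyset$ for all $i$ and all $b'\ne b$. Therefore
\[
A^*\cap N_{q^b}=A_{q^b}\qquad\text{and}\qquad A^*\setminus N_{q^b}=\bigcup_i\bigcup_{b'\ne b}K_i^{b'}.
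\]
The last set is $\sigma$-compact, because $2^\om\setminus\{b\}$ is a countable union of clopen sets. So $q^*\le q^b$ for every $b$. The Cantor set $P$ is coded by a real, so $P\in W$, and $q^*\forces\check P\sse\dot X$.
\end{proof}

Theorem \ref{thm.main} follows from Lemma \ref{lem.basic} and Theorems \ref{thm.barren}, \ref{thm.ramsey}, \ref{thm.nounif}, and \ref{thm.OGD}.

\section{Well-ordered intersections and the Left-Right argument}\label{sec.EP}

This section takes place in ZF. For $z\in[\om]^\om$ with increasing enumeration $z_0,z_1,\dots$, let
\[
\Left(z)=\{z_{2i}:i<\om\},\qquad\Right(z)=\{z_{2i+1}:i<\om\}.
\]
Note that $\om\to(\om)^\om$ applies to colorings of any cube with finitely many colors.

\begin{thmEP}
Assume $\mathrm{ZF}+\om\to(\om)^\om$. If $\mathrm{EP}$ fails, then the least length of a counterexample is a measurable cardinal below $\Theta$.
\end{thmEP}

\begin{proof}
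Let $\langle D_\alpha:\alpha<\delta\rangle$ be a counterexample of least length. The intersection of two dense open sets is dense open, so $\delta$ is a limit ordinal. Replacing $D_\alpha$ by $\bigcap_{\beta\le\alpha}D_\beta$, we may assume that the sequence is decreasing. Fix $x_0\in[\om]^\om$ with no subset in $\bigcap_{\alpha<\delta}D_\alpha$. For $y\in[x_0]^\om$, let
\[
\Phi(y)=\min\{\alpha<\delta:y\notin D_\alpha\}.
\]
The function $\Phi$ is invariant under finite changes.

Color $z\in[x_0]^\om$ according to whether $\Phi(\Left(z))$ is less than, equal to, or greater than $\Phi(\Right(z))$. Let $x_1\sse x_0$ be homogeneous. If $z'=z\setminus\{z_0\}$, then $\Left(z')=\Right(z)$ and $\Right(z')=\Left(z)\setminus\{z_0\}$. So passing from $z$ to $z'$ exchanges the first and third colors. Hence
\[
\Phi(\Left(z))=\Phi(\Right(z))\quad\text{for all }z\in[x_1]^\om.
\]
Given $x,y\in[x_1]^\om$, choose an increasing sequence alternately from $x$ and from $y$. Its range $z$ satisfies $\Left(z)\sse x$ and $\Right(z)\sse y$. This proves:
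\begin{equation}\label{eq.meet}
\text{for all }x,y\in[x_1]^\om,\text{ the ranges of $\Phi$ on $[x]^\om$ and on $[y]^\om$ intersect.}
\end{equation}

Say that $x\in[x_1]^\om$ \emph{accepts} $S\sse\delta$ if $\Phi$ maps $[x]^\om$ into $S$. Let $U$ be the collection of all $S\sse\delta$ accepted by some $x\in[x_1]^\om$. By \eqref{eq.meet}, any two members of $U$ intersect. By the Ramsey property, for each $S\sse\delta$, every $x\in[x_1]^\om$ has a subset accepting either $S$ or $\delta\setminus S$. Consequently, exactly one of these two sets is in $U$. Moreover, if $S\in U$, then every $x\in[x_1]^\om$ has a subset accepting $S$. Since $\Phi$ is invariant, it follows that for each $S\in U$ the set
\[
E_S=\{y\in[\om]^\om:y\cap x_1\text{ is finite or accepts }S\}
\]
is dense open.

Let $\gamma<\delta$, and let $\langle S_i:i<\gamma\rangle$ be a sequence of members of $U$. By the minimality of $\delta$, some $y\in[x_1]^\om$ lies in every $E_{S_i}$. This $y$ accepts $\bigcap_{i<\gamma}S_i$. As $U$ is closed upward, it is a $\delta$-complete ultrafilter. Any subset of $x_1$ in $D_\alpha$ accepts $\delta\setminus(\alpha+1)$, so $U$ contains every nonempty final segment of $\delta$. Therefore $U$ is nonprincipal and $\delta$ is a regular cardinal.

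If $\delta=\om$, color $z\in[\om]^\om$ according to whether $\bigcup_i[z_{2i},z_{2i+1})\in U$. Deleting the least element of $z$ changes the color, contrary to $\om\to(\om)^\om$. So $\delta>\om$, and $\delta$ is measurable. Finally, the range of $\Phi$ is cofinal in the regular cardinal $\delta$, so it has order type $\delta$. Thus $\delta<\Theta$.
\end{proof}

\begin{remark}
In particular, $\om\to(\om)^\om$ implies in ZF alone that a countable intersection of dense open sets is dense open. Under DC, the Ramsey null sets form a $\sigma$-ideal, so the closure of a Ramsey null set under finite changes is again Ramsey null. It follows that, under DC, EP is equivalent to the statement that well-ordered unions of Ramsey null sets are Ramsey null.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor.con}]
An inaccessible cardinal remains inaccessible in $L$, so we may apply Theorem \ref{thm.main} with $V=L$. If EP failed in $W[\cF]$, then Theorem \ref{thm.EP} would give a measurable cardinal there, with a measure $U$. This cardinal would be measurable in the ZFC model $L[U]$, so $0^\#$ would exist. But the reals of $W[\cF]$ lie in $L[G]$, and set forcing over $L$ does not add $0^\#$. So EP holds in $W[\cF]$.

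Conversely, OGD implies the perfect set property. Together with DC, this makes $\om_1$ inaccessible in $L$, by Specker's theorem (see \cite{Jech}).
\end{proof}

\section{Remaining questions}\label{sec.end}

Theorem \ref{thm.main} settles the status of LU. For EP, Theorem \ref{thm.EP} gives a complete answer only in the absence of measurable cardinals below $\Theta$. Such cardinals exist under determinacy, and we do not know whether the exception can occur.

\begin{question}
Does $\mathrm{ZF}+\mathrm{DC}+\om\to(\om)^\om$ imply EP?
\end{question}

The sections of our relation $R$ are uncountable: by genericity, no section is contained in a countable set from $W$, and no new countable sets of reals are added.

\begin{question}
Does $\mathrm{ZF}+\mathrm{DC}+\om\to(\om)^\om$ imply LU for relations with countable sections?
\end{question}

Yung \cite{Yung} proved that, in the Solovay model, every subset of an axiomatized topological Ramsey space with countably many finite approximations is Ramsey. He also proved that the associated Mathias forcing satisfies the analogue of Fact \ref{fact.M}(1). The only other ingredient in the proof of Theorem \ref{thm.ramsey} is the Laver property.

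\begin{question}
In $W[\cF]$, is every subset of every such topological Ramsey space Ramsey?
\end{question}

\end{document}
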